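\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumitem}

\newcommand{\hsd}{\mathscr{H}}
\newcommand{\gsum}{\mathfrak{g}}
\newcommand{\bsum}{\mathfrak{b}}
\newcommand{\Is}{\mathfrak{Is}}
\newcommand{\sing}{\mathcal{S}}
\newcommand{\mres}{\mathbin{\llcorner}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the topological bounds for min-max free boundary minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Franz and Schulz showed that the first Betti number and the genus complexity cannot increase in the limit of an equivariant Simon--Smith min-max sequence in a three-manifold with strictly mean convex boundary. For orientable sequences they showed the same for the sum of the genus and boundary complexities. We give a shorter proof, which needs no surgery, no lifting of trees and no analysis at the free boundary. All three bounds follow by linear algebra from the lifting of closed curves in the interior. We also prove this lifting property, by a short first variation argument.
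\end{abstract}

\section{Introduction}

A surface in a Riemannian three-manifold $M$ is a free boundary minimal surface if it is minimal and ends orthogonally on $\partial M$. The min-max method of Simon and Smith \cite{Smi82,CD03} has produced many such surfaces, often with prescribed symmetry \cite{GJ86,Li15,Ket16b,CFS22}. It yields them as varifold limits, and this kind of convergence can create topology: embedded spheres can converge to a doubled torus. Any bound on the topology of the limit must therefore use the variational origin of the sequence.

For the genus this is done by Simon's lifting lemma, which was proved in full by De Lellis and Pellandini \cite{DP10}, carried over to manifolds with boundary by Li \cite{Li15}, and sharpened by Ketover \cite{Ket19}. Bounds involving the number of boundary components are due to Franz and Schulz \cite{FS23}, and have since been used to find free boundary minimal discs \cite{SSWZ26} and annuli \cite{KS26}.

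The proof in \cite{FS23} has three parts. The surfaces are moved into a neighbourhood of the limit by cutting necks and half-necks, and each invariant is followed through these operations. Simon's lemma is then quoted to lift closed curves. Finally, the boundary components are counted with a new lifting lemma for trees with leaves on $\partial M$, which requires regularity at the free boundary and the smooth convergence of stable replacements. To our knowledge this is the only proof so far; the version in \cite{KS26} also rests on the tree lifting lemma. The present article replaces each of the three parts.
\begin{itemize}
\item We leave the surfaces as they are and transfer closed one-forms to them from the limit, using a cutoff function (Lemma~\ref{lem:forms}).
\item We prove that closed curves lift, by showing that any union of local components of the sequence converges to an integer multiple of the limit surface (Proposition~\ref{prop:constant}). A first variation inequality forces the limiting density to be radial about every point, and hence constant.
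\item Trees are not needed. On an orientable surface, genus complexity plus boundary complexity is the largest number of disjoint closed curves that are independent in homology, and disjoint curves have disjoint lifts.
\end{itemize}

Apart from textbook material, we take two things from min-max theory: the min-max theorem with its almost minimizing property, and the regularity of area minimizers under constrained isotopies of a small interior ball. Both are stated below, and both are also inputs to \cite{FS23}. We use no result proved in \cite{FS23}, no lifting lemma and no genus bound.

Several devices are borrowed from Simon's argument as presented in \cite{DP10}: the choice of a short level set, the comparison with local minimizers and their splitting by means of currents, the contradiction drawn from a fractional multiplicity, and the pigeonhole argument which closes up a lifted path. Lifts that stay near a given curve also appear in \cite{Ket19}.

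\subsection{Notation and conventions}

The ambient manifold $M$ is compact, connected and three-dimensional, with strictly mean convex boundary, and $G$ is a finite group of orientation-preserving isometries of $M$. The set of points with nontrivial stabilizer is denoted by $\sing$. Stabilizers act by rotations, so near any of its points in the interior of $M$ the set $\sing$ is a finite union of geodesics through that point.

Surfaces are smooth and embedded, and may be disconnected or nonorientable. A compact surface $\Sigma$ is \emph{properly embedded} if $\partial\Sigma=\Sigma\cap\partial M$, and \emph{equivariant} if $G$ maps it to itself. A surface and its varifold are denoted by the same symbol. We write $B_r(x)$ for open geodesic balls and $\hsd^k$ for Hausdorff measure. Homology and cohomology have real coefficients, and $\beta_1=\dim H_1$.

From geometric measure theory we use the compactness theorem for integral currents, the constancy theorems for currents \cite[4.1.31]{Fed69} and for varifolds \cite[41.1]{Sim83}, and Allard's theorem that limits of integral varifolds with bounded mass and first variation are integral \cite[42.7, 42.8]{Sim83}.

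\subsection{The min-max setting}

A \emph{$G$-sweepout} is a family $\{\Sigma_t\}_{t\in[0,1]^n}$ of $G$-invariant sets which is continuous in the varifold sense and which, over the open cube, is a smooth family of properly embedded surfaces. Its \emph{saturation} $\Pi$ consists of the families $\{\Phi_t(\Sigma_t)\}$, where $\Phi_t$ is a smooth family of diffeomorphisms commuting with $G$ and equal to the identity for $t\in\partial[0,1]^n$. The \emph{width} $W_\Pi$ is the infimum over $\Pi$ of the largest area of a slice. A \emph{min-max sequence} is a sequence of slices $\Lambda^j_{t_j}$ of families $\{\Lambda^j_t\}\in\Pi$ such that both $\hsd^2(\Lambda^j_{t_j})$ and $\sup_t\hsd^2(\Lambda^j_t)$ tend to $W_\Pi$.

The following existence theorem builds on \cite{Smi82,CD03,Li15,Ket16a,Ket16b}. We omit the parts of its conclusion that we do not use.

\begin{theorem}[{\cite[Theorem 9.2.1]{Fra22}}]\label{thm:minmax}
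Suppose that $W_\Pi>\sup_{t\in\partial[0,1]^n}\hsd^2(\Sigma_t)$. Then there is a min-max sequence $\{\Sigma^j\}$ of smooth equivariant surfaces with varifold limit $V=\sum_i m_i\Gamma_i$. The sum is finite, the $m_i$ are positive integers, and the $\Gamma_i$ are disjoint, connected, properly embedded free boundary minimal surfaces.
\end{theorem}

Throughout, $\Gamma=\bigcup_i\Gamma_i$ denotes the limit surface without multiplicities.

\subsection{Main results}

\begin{definition}[{\cite[Definition 1.6]{FS23}}]
Let $S$ be a compact connected surface with $b$ boundary components. If $S$ is orientable with $g$ handles, set $\gsum(S)=g$. If it is nonorientable with $g$ cross-caps, set $\gsum(S)=(g-1)/2$. In both cases set $\bsum(S)=\max\{b-1,0\}$. For a disconnected surface, the \emph{genus complexity} $\gsum$ and the \emph{boundary complexity} $\bsum$ are obtained by summing over the components.
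\end{definition}

The statements we prove are Theorems 1.8 and 1.9 of \cite{FS23}.

\begin{theorem}\label{thm:main}
The min-max sequence of Theorem~\ref{thm:minmax} satisfies
\[
\beta_1(\Gamma)\leq\liminf_{j\to\infty}\beta_1(\Sigma^j),\qquad
\gsum(\Gamma)\leq\liminf_{j\to\infty}\gsum(\Sigma^j).
\]
\end{theorem}

\begin{theorem}\label{thm:orientable}
If in addition every $\Sigma^j$ is orientable, then
\[
\gsum(\Gamma)+\bsum(\Gamma)\leq\liminf_{j\to\infty}\bigl(\gsum(\Sigma^j)+\bsum(\Sigma^j)\bigr).
\]
\end{theorem}

\begin{remark}
The proof gives slightly more in Theorem~\ref{thm:orientable}: a nonorientable component $\Gamma_i$ may be counted on the left with $\beta_1(\Gamma_i)$ in place of $\gsum(\Gamma_i)+\bsum(\Gamma_i)$. On the other hand, it bypasses the intermediate result \cite[Theorem 4.11]{FS23} on the surfaces obtained by surgery, which we do not reprove.
\end{remark}

\section{Transfer of closed forms}

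This section uses only that $\Sigma^j\to V$ as varifolds. Since $\Gamma$ is transversal to $\partial M$, it has an open tubular neighbourhood $U'$ whose projection $\pi\colon U'\to\Gamma$ maps $U'\cap\partial M$ to $\partial\Gamma$. We fix a smooth function $h\colon M\to[0,1]$ which vanishes on an open neighbourhood $U$ of $\Gamma$ and equals $1$ outside a compact set $K\subset U'$.

\begin{lemma}\label{lem:forms}
Let $E$ be a finite-dimensional space of closed one-forms on $\Gamma$. For all large $j$ there is a linear map $\omega\mapsto\omega^j$ from $E$ to the closed one-forms on $\Sigma^j$ such that
\begin{enumerate}[label={\normalfont(\roman*)},nosep]
\item $\omega^j=\pi^*\omega$ on $\Sigma^j\cap U$;
\item if $\omega$ vanishes near $\partial\Gamma$, then $\omega^j$ vanishes along $\partial\Sigma^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The area of $\Sigma^j\setminus U$ tends to zero. By the coarea formula and Sard's theorem there are $t_j\in(0,1)$, regular for the restrictions of $h$ to $\Sigma^j$ and to $\partial\Sigma^j$, such that the length of $\Sigma^j\cap\{h=t_j\}$ tends to zero. Each component $c$ of this level set is a circle in the interior of $\Sigma^j$ or an arc with ends on $\partial\Sigma^j$.

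For large $j$ every $c$ is a short curve in $K$, so it lies in a contractible open subset of $U'$. Inside these subsets choose disjoint, connected, open neighbourhoods $N_c\subset\Sigma^j$ of the curves $c$. Let $u_c$ be the primitive of $\pi^*\omega$ on $N_c$ that vanishes at a fixed point of $c$. Take a smooth function $\chi$ on $\Sigma^j$ which equals $1$ on $\{h\leq t_j\}$ and has support in $\{h<t_j\}\cup\bigcup_cN_c$, and put
\[
\omega^j=\begin{cases}
\pi^*\omega&\text{on }\{h<t_j\},\\
d(\chi u_c)&\text{on }N_c,\\
0&\text{outside the support of }\chi.
\end{cases}
\]
These definitions agree on overlaps. The form $\omega^j$ is closed, is linear in $\omega$, and satisfies (i).

Since $E$ is finite-dimensional, the pullbacks of all forms as in (ii) vanish on one open neighbourhood $O$ of $U'\cap\partial M$. If $c$ is an arc, then it is short and starts in $K\cap\partial M$. For large $j$ we may therefore take $N_c\subset O$, and then $u_c=0$ for these forms. If $c$ is a circle, we take $N_c$ disjoint from $\partial\Sigma^j$. This gives (ii).
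\end{proof}

\section{Semicontinuity of the topology}

We begin with the two variational facts that we quote. An open set $B\subset M$ is \emph{$G$-compatible} if each of its translates under $G$ equals $B$ or is disjoint from $B$.

\begin{definition}
Let $B$ be $G$-compatible, let $\Sigma$ be equivariant and let $\delta>0$. We write $\Is^\delta_G(B,\Sigma)$ for the set of smooth isotopies $\Psi\colon[0,1]\times M\to M$ which start at the identity, fix $M\setminus B$ pointwise, commute with the stabilizer of $B$, and satisfy $\hsd^2(\Psi(t,\Sigma))\leq\hsd^2(\Sigma)+\delta$ for all $t$. A sequence $\{\Sigma^j\}$ is \emph{almost minimizing} in $B$ if there are $\delta_j>0$ and $\epsilon_j\to0$ such that
\[
\hsd^2(\Psi(1,\Sigma^j))\geq\hsd^2(\Sigma^j)-\epsilon_j
\quad\text{for all }\Psi\in\Is_G^{\delta_j}(B,\Sigma^j).
\]
It is \emph{almost minimizing near $x$} if this holds in some $G$-compatible ball centred at $x$.
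\end{definition}

The property passes to $G$-compatible open subsets $B'\subset B$. Indeed, an isotopy of $B'$ can be copied to the translates of $B'$ inside $B$, which multiplies changes of area by at most $|G|$.

\begin{proposition}[{\cite[Lemma 13.2.4 and Proposition 13.5.3]{Fra22}}]\label{prop:am}
For each $z\in M$ there is $r(z)>0$ such that the sequence of Theorem~\ref{thm:minmax} is almost minimizing in every annulus $B_{r_2}(z)\setminus\overline{B_{r_1}(z)}$ with $0<r_1<r_2<r(z)$.
\end{proposition}

Cover $M$ by finitely many of the balls $B_{r(z)}(z)$, and let $F$ be the set of their centres. Then the min-max sequence is almost minimizing near every point of $M\setminus F$.

\begin{theorem}[{\cite[Proposition 3.2]{DP10} for trivial $G$, \cite[Theorem 13.4.3]{Fra22} in general}]\label{thm:plateau}
Let $B$ be a sufficiently small $G$-compatible ball with closure in the interior of $M$. Let $\Sigma$ be an equivariant surface transversal to $\partial B$, and let $\delta>0$. Suppose that the isotopies $\Psi_l\in\Is_G^\delta(B,\Sigma)$ form a minimizing sequence for $\hsd^2(\Psi(1,\Sigma))$ in this class. Then a subsequence of $\Psi_l(1,\Sigma)\cap\overline B$ converges as varifolds, with multiplicity one, to a smooth, compact, embedded minimal surface $\Delta\subset\overline B$ with $\partial\Delta=\Sigma\cap\partial B$.
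\end{theorem}

The required smallness of $B$ does not depend on $\Sigma$ or $\delta$.

\subsection{Limits of components}

In this subsection $\{\Sigma^j\}$ is any sequence of equivariant surfaces converging to $V$. Near an interior point of $\Gamma$ we let $d$ denote the signed distance to $\Gamma$. The first lemma is a barrier computation of a standard kind.

\begin{lemma}\label{lem:barrier}
Near each $y\in\Gamma\setminus\partial\Gamma$ there is a smooth function $f$ such that $\nabla f=0$ on $\Gamma$ and $\dive_P\nabla f\geq d^2$ for every two-plane $P$.
\end{lemma}

\begin{proof}
Let $\nu$ be a unit normal of $P$ and put $a=|\nabla^Pd|$, which is also the length of the part of $\nu$ orthogonal to $\nabla d$. The Laplacian of $d$ vanishes on the minimal surface $\Gamma$, and $\nabla^2d(\nabla d,\cdot)=0$. Hence $|\dive_P\nabla d|\leq C(|d|+a^2)$ for some constant $C$, and close to $y$ we get
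\[
\dive_P\nabla (d^2)=2a^2+2d\dive_P\nabla d\geq a^2-2Cd^2 .
\]
Put $\rho=\dist(\cdot,y)$, $\lambda=2C+1$ and $f=(1+\lambda\rho^2)d^2$. Close to $y$ we have $\dive_P\nabla(\rho^2)\geq3$ and $16\lambda\rho^2\leq1$, so that
\[
\dive_P\nabla f\geq a^2-4Cd^2+3\lambda d^2-8\lambda\rho|d|a
\geq(3\lambda-4C-16\lambda^2\rho^2)\,d^2\geq d^2.\qedhere
\]
\end{proof}

Given $x\in\Gamma\setminus\partial\Gamma$, we abbreviate $B_s=B_s(x)$ and $D_s=\Gamma\cap B_s$, and write $m$ for the multiplicity of $V$ at $x$. We call $B_R$ \emph{good} if a function as in Lemma~\ref{lem:barrier} is defined near $\overline{B_R}$, if $\dist(\cdot,x)^2$ is strictly convex there, and if for all $0<s\leq R$
\begin{itemize}[nosep]
\item Theorem~\ref{thm:plateau} applies to $B_s$ and the sequence is almost minimizing in $B_s$;
\item $\partial B_s$ is transversal to $\Gamma$ and $D_s$ is a disc.
\end{itemize}
If the sequence is almost minimizing near $y\in\Gamma\setminus\partial\Gamma$, then all small balls centred at $y$ are good. If moreover $y\notin\sing$, then so are all balls centred on $\Gamma$ and contained in a small enough neighbourhood of $y$.

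\begin{lemma}\label{lem:replace}
Let $B_R$ be good, and split $\Sigma^j\cap B_R$ into two complementary unions of components $A_1^j$ and $A_2^j$. Let $s<R$ be such that $\partial B_s$ is transversal to every $\Sigma^j$, and suppose that for $i=1,2$ the measures $\hsd^1\mres(A_i^j\cap\partial B_s)$ converge to a finite measure $\sigma_i$ supported in $\Gamma$. Then there are integers $k_1,k_2\geq0$ with $k_1+k_2=m$ such that
\begin{enumerate}[label={\normalfont(\roman*)},nosep]
\item $\sigma_i\geq k_i\hsd^1\mres\partial D_s$;
\item along a subsequence there are $\Psi^j\in\Is_G^{\delta_j}(B_s,\Sigma^j)$ with $\hsd^2(\Psi^j(1,\Sigma^j))\leq\hsd^2(\Sigma^j)$ and $\Psi^j(1,A_i^j)\cap\overline{B_s}\to k_iD_s$ as varifolds.
\end{enumerate}
Here $\delta_j$ and $\epsilon_j$ are the almost minimizing constants for $B_R$.
\end{lemma}

\begin{proof}
Fix $j$. Choose a minimizing sequence $\Psi_l\in\Is_G^{\delta_j}(B_s,\Sigma^j)$ whose final areas do not exceed $\hsd^2(\Sigma^j)$, and let $\Delta^j$ be the limit given by Theorem~\ref{thm:plateau}. By the almost minimizing property,
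\begin{equation}\label{eq:area}
\hsd^2(\Sigma^j\cap B_s)-\epsilon_j\leq\hsd^2(\Delta^j)\leq\hsd^2(\Sigma^j\cap B_s).
\end{equation}

We first split $\Delta^j$, as in \cite[Section 9]{DP10}. Surfaces properly embedded in a ball are orientable, so the surfaces $\Psi_l(1,A_i^j)\cap\overline{B_s}$ define integral currents with a fixed boundary. A subsequence converges to a current with the same boundary and with support in $\Delta^j$. By the constancy theorem, this current is an integer combination of components of $\Delta^j$. These components have disjoint boundaries, and none is closed because $B_R$ carries a strictly convex function. So those with nonzero coefficient form a surface $\Delta_i^j$ with
\[
\partial\Delta_i^j=A_i^j\cap\partial B_s,
\]
and $\Delta^j$ is the disjoint union of $\Delta_1^j$ and $\Delta_2^j$. By lower semicontinuity of mass, a varifold limit of $\Psi_l(1,A_i^j)\cap\overline{B_s}$ has weight at least $\hsd^2\mres\Delta_i^j$. The two limits add up to $\Delta^j$, so they equal $\Delta_1^j$ and $\Delta_2^j$.

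Now let $j\to\infty$. Since $\Delta_i^j$ is minimal, its first variation is bounded by $\hsd^1\mres\partial\Delta_i^j$. By Allard's theorem a subsequence converges to an integral varifold $W_i$ in $\overline{B_s}$ with
\begin{equation}\label{eq:variation}
\Bigl|\int\dive_PX\,dW_i\Bigr|\leq\int|X|\,d\sigma_i
\quad\text{for every vector field }X.
\end{equation}
For $X=\nabla f$ the right-hand side vanishes, so Lemma~\ref{lem:barrier} shows that $W_i$ is supported in $\Gamma$. It is also stationary in $B_s$. Hence $W_i=k_iD_s$ for an integer $k_i\geq0$, by the constancy theorem. The first variation of $k_iD_s$ has total variation measure $k_i\hsd^1\mres\partial D_s$, so \eqref{eq:variation} gives (i). From \eqref{eq:area} we get $k_1+k_2=m$, and (ii) follows by choosing $l$ large for each $j$.
\end{proof}

\begin{proposition}\label{prop:constant}
Let $\Omega$ be an open subset of the interior of $M$ such that $\Gamma\cap\Omega$ is connected and the sequence is almost minimizing near each of its points. Let $A^j$ be a union of components of $\Sigma^j\cap\Omega$. Then every varifold limit of $A^j$ in $\Omega$ is an integer multiple of $\Gamma\cap\Omega$.
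\end{proposition}

\begin{proof}
Pass to a convergent subsequence. The limit is bounded above by $V$, so it is $\Gamma\cap\Omega$ weighted with a measurable density $0\leq\theta\leq m$. Identities for $\theta$ are understood almost everywhere.

\emph{Step 1. In a good ball $B_R=B_R(x)$ with closure in $\Omega$, the density $\theta$ is a function of $\rho=\dist(\cdot,x)$.}

The integral of $|d|$ over $\Sigma^j\cap B_R$ tends to zero. By the coarea formula and Sard's theorem, we may pass to a subsequence for which almost every $s\in(0,R)$ is \emph{regular}, meaning that $\partial B_s$ is transversal to all $\Sigma^j$ and that $\int_{\Sigma^j\cap\partial B_s}|d|\,d\hsd^1\to0$. If $s$ is regular, then any subsequence along which $\Sigma^j\cap\partial B_s$ has bounded length has a further subsequence to which Lemma~\ref{lem:replace} applies, with $A_1^j=A^j\cap B_R$.

Let $\varphi$ be continuous on $\overline{B_R}$, with $|\varphi|\leq\frac12$ and with mean zero on every circle $\partial D_s$. Define
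\[
I_j(s)=\hsd^1(\Sigma^j\cap\partial B_s)+\int_{A^j\cap\partial B_s}\varphi\,d\hsd^1
\ \geq\ \tfrac12\hsd^1(\Sigma^j\cap\partial B_s).
\]
If $s$ is regular and $\liminf_j I_j(s)$ is finite, we apply Lemma~\ref{lem:replace}~(i) along a subsequence realizing it, and obtain
\[
\liminf_{j\to\infty}I_j(s)=\int(1+\varphi)\,d\sigma_1+\int d\sigma_2
\geq(k_1+k_2)\hsd^1(\partial D_s)=m\hsd^1(\partial D_s).
\]
On the other hand, the coarea formula and varifold convergence give
\[
\int_0^RI_j(s)\,ds=\int_{\Sigma^j\cap B_R}(1+\varphi\mathbf 1_{A^j})\,|\nabla^{\Sigma^j}\rho|\,d\hsd^2
\longrightarrow\int_0^R\!\int_{\partial D_s}(m+\theta\varphi)\,d\hsd^1\,ds.
\]
By Fatou's lemma, $\int_0^R\int_{\partial D_s}\theta\varphi\,d\hsd^1ds\geq0$. The same holds for $-\varphi$, so this integral vanishes.

Now let $\psi$ be any continuous function on $\overline{B_R}$, and let $\bar\psi(s)$ and $\bar\theta(s)$ be the means of $\psi$ and $\theta$ over $\partial D_s$. Taking for $\varphi$ a small multiple of $\psi-\bar\psi\circ\rho$, we find
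\[
0=\int_0^R\!\int_{\partial D_s}\theta\,(\psi-\bar\psi(s))\,d\hsd^1ds
=\int_0^R\!\int_{\partial D_s}(\theta-\bar\theta(s))\,\psi\,d\hsd^1ds.
\]
Hence $\theta=\bar\theta\circ\rho$.

\emph{Step 2. The density $\theta$ is constant.}

It suffices to prove this near each $y\in\Gamma\cap\Omega$. Suppose first that $y\notin\sing$. Move a short way from $y$ in two orthogonal directions of $\Gamma$, to points $x_1$ and $x_2$. Both are centres of good balls containing $y$, and the distances from them form coordinates on $\Gamma$ near $y$. By Step 1, $\theta$ is a function of the first coordinate alone and also of the second alone. So it is constant near $y$.

If $y\in\sing$, choose an arc in $\Gamma$ which leaves $y$ in a direction not tangent to $\sing$. If the arc is short, it meets $\sing$ only at $y$. By the first case, $\theta$ takes a single value in a neighbourhood of the arc with $y$ removed. The arc crosses every small circle about $y$, so by Step 1, $\theta$ takes this value near $y$.

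\emph{Step 3. The constant is an integer.}

Choose a good ball $B_R$ with closure in $\Omega$ which is disjoint from its other translates under $G$. By the coarea formula and Fatou's lemma, there is a regular $s$ such that $\Sigma^j\cap\partial B_s$ has bounded length along a subsequence. Take $k_1$ and $\Psi^j$ from Lemma~\ref{lem:replace}~(ii). Let $\tilde\Sigma^j$ be the equivariant surface obtained from $\Sigma^j$ by applying $\Psi^j(1,\cdot)$ in $B_s$ and its conjugates in the translates of $B_s$.

Since $k_1+k_2=m$, the sequence $\tilde\Sigma^j$ converges to $V$. It is still almost minimizing in $B_R$. Indeed, $\Psi^j(1,\cdot)$ does not increase the area, so $\Psi^j$ followed by any element of $\Is_G^{\delta_j}(B_R,\tilde\Sigma^j)$ belongs to $\Is_G^{\delta_j}(B_R,\Sigma^j)$. Steps 1 and 2 therefore apply in $B_R$ to the sets $\Psi^j(1,A^j)\cap B_R$, which are unions of components of $\tilde\Sigma^j\cap B_R$. Their limiting density is $k_1$ on $D_s$ and $\theta$ on $D_R\setminus D_s$. As it is constant, $\theta=k_1$.
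\end{proof}

\subsection{Lifting closed curves}

We return to the min-max sequence and deduce Simon's lifting lemma in a localized form.

\begin{lemma}\label{lem:lift}
Let $\gamma$ be a closed curve in $\Gamma_i\setminus(\partial\Gamma\cup F)$ and let $T$ be an open neighbourhood of $\gamma$ in $M$. For all large $j$, the set $\Sigma^j\cap T$ contains a closed curve which is freely homotopic in $T$ to $n\gamma$, for some $n\in\{1,\ldots,m_i\}$ depending on $j$.
\end{lemma}

\begin{proof}
It suffices to show that every subsequence has a further subsequence with this property, so we extract subsequences freely. Put $m=m_i$. Divide $\gamma$ into $N$ consecutive arcs, lying in small convex balls $B^0,\ldots,B^{N-1}\subset T\setminus(\partial M\cup F)$ centred on $\gamma$, and set $B^{\alpha+N}=B^\alpha$. The balls are taken so small that $\partial B^\alpha$ is transversal to $\Gamma$ and $D^\alpha=\Gamma\cap B^\alpha$ is a disc. We call a sequence of connected components of $\Sigma^j\cap B^\alpha$ \emph{heavy} if it converges to a positive integer multiple of $D^\alpha$.

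\emph{Claim.} If the sets $Z^j\subset\Sigma^j\cap B^\alpha$ have area bounded away from zero, then along a subsequence there is a heavy sequence of components meeting $Z^j$.

By Proposition~\ref{prop:constant}, the union of all components that meet $Z^j$ converges to a positive integer multiple of $D^\alpha$. If the largest area among these components tended to zero, we could select some of them with total area tending to $\frac12\hsd^2(D^\alpha)$, which Proposition~\ref{prop:constant} forbids. So the largest ones have a nonzero limit, and by the same proposition they are heavy. This proves the claim.

Applying the claim to $Z^j=\Sigma^j\cap B^0$ gives a heavy sequence $C_0^j$ in $B^0$. Given a heavy sequence $C^j_{\alpha-1}$ in $B^{\alpha-1}$, we may apply it to $Z^j=C_{\alpha-1}^j\cap B^\alpha$, because $D^{\alpha-1}\cap D^\alpha$ has positive area. In this way we obtain heavy sequences $C_0^j,\ldots,C_{mN}^j$ in which consecutive members intersect.

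The area of $\Sigma^j\cap B^0$ tends to $m\hsd^2(D^0)$. For large $j$, two of the $m+1$ components $C_0^j,C_N^j,\ldots,C^j_{mN}$ must therefore coincide, say $C^j_{pN}=C^j_{qN}$ with $p<q$. Joining intersection points of consecutive members by paths inside the components, we obtain a closed curve in $\Sigma^j$ which runs through $B^{pN},\ldots,B^{qN}$ in order. The balls and their intersections are convex, so this curve is freely homotopic in $T$ to $(q-p)\gamma$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:orientable}]
For a compact surface $S$, let $\mathcal K(S)$ be the kernel of the restriction map $H^1(S)\to H^1(\partial S)$. By Lemma~\ref{lem:surfaces}~(i) it has dimension $2\gsum(S)$. Choose a space $E$ of closed one-forms on $\Gamma$ which maps isomorphically onto $H^1(\Gamma)$, and in which the classes of $\mathcal K(\Gamma)$ are represented by forms vanishing near $\partial\Gamma$. Let $\omega\mapsto\omega^j$ be the map from Lemma~\ref{lem:forms}.

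By Lemma~\ref{lem:surfaces}~(ii), $H_1(\Gamma)$ has a basis of closed curves $\gamma_1,\ldots,\gamma_{\beta_1(\Gamma)}$ in $\Gamma\setminus(\partial\Gamma\cup F)$ of which the first $p\geq\gsum(\Gamma)+\bsum(\Gamma)$ are pairwise disjoint. Choose open neighbourhoods $T_l\subset U$ of the curves $\gamma_l$, the first $p$ of them pairwise disjoint. For large $j$, Lemma~\ref{lem:lift} provides closed curves $\gamma_l^j\subset\Sigma^j\cap T_l$ and positive integers $n_l^j$ such that
\[
\int_{\gamma_l^j}\omega^j=\int_{\gamma^j_l}\pi^*\omega=n_l^j\int_{\gamma_l}\omega
\qquad\text{for all }\omega\in E.
\]
The pairing between $E$ and $H_1(\Gamma)$ is nondegenerate. Hence $[\omega]\mapsto[\omega^j]$ is an injection of $H^1(\Gamma)$ into $H^1(\Sigma^j)$, and the curves $\gamma_l^j$ are linearly independent in $H_1(\Sigma^j)$.

It follows at once that $\beta_1(\Gamma)\leq\beta_1(\Sigma^j)$. By Lemma~\ref{lem:forms}~(ii) the injection maps $\mathcal K(\Gamma)$ into $\mathcal K(\Sigma^j)$, so $\gsum(\Gamma)\leq\gsum(\Sigma^j)$. Finally, $\gamma_1^j,\ldots,\gamma_p^j$ are pairwise disjoint. If $\Sigma^j$ is orientable, Lemma~\ref{lem:surfaces}~(iii) gives
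\[
\gsum(\Gamma)+\bsum(\Gamma)\leq p\leq\gsum(\Sigma^j)+\bsum(\Sigma^j).\qedhere
\]
\end{proof}

\appendix
\section{Homology of compact surfaces}

\begin{lemma}\label{lem:surfaces}
Let $S$ be a compact surface.
\begin{enumerate}[label={\normalfont(\roman*)},nosep]
\item The kernel of $H^1(S)\to H^1(\partial S)$ has dimension $2\gsum(S)$, and its classes are represented by closed forms vanishing near $\partial S$.
\item $H_1(S)$ has a basis of closed curves which avoid $\partial S$ and any given finite set, and of which at least $\gsum(S)+\bsum(S)$ are pairwise disjoint.
\item If $S$ is orientable, then at most $\gsum(S)+\bsum(S)$ pairwise disjoint closed curves can be linearly independent in $H_1(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) and (ii) we may assume that $S$ is connected. Let $c_1,\ldots,c_b$ be its boundary circles, pushed slightly inwards. If $S$ is orientable, then $H_1(S)$ is generated by the $c_l$ and one pair of curves $a_k,a_k'$ on each of the $g$ handles, subject to $\sum c_l=0$. Otherwise it is generated by the $c_l$ and the cores $a_k$ of the $g$ cross-caps, subject to $2\sum a_k+\sum c_l=0$. In both cases the $a_k$ and $c_l$ are pairwise disjoint, and all the curves can be moved off a finite set.

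The quotient of $H_1(S)$ by the span of the $c_l$ has dimension $2g$ in the first case and $g-1$ in the second, that is, $2\gsum(S)$. The kernel in (i) is its dual. A closed form whose class lies in this kernel has a primitive $u$ on a collar of $\partial S$. Subtracting $d(\chi u)$ for a cutoff function $\chi$ makes it vanish near $\partial S$. This proves (i).

To get a basis, omit $c_b$ if $b\geq1$, and omit $a_g$ if $S$ is closed and nonorientable. In the orientable case the remaining $a_k$ and $c_l$ are $\gsum(S)+\bsum(S)$ disjoint curves. In the nonorientable case all $\beta_1(S)\geq\gsum(S)+\bsum(S)$ basis curves are disjoint. This proves (ii).

If $S$ is orientable, connected or not, these bases show that the skew-symmetric intersection form on $H_1(S)$ has rank $2\gsum(S)$ and a radical of dimension $\bsum(S)$. A subspace on which it vanishes thus has dimension at most $\gsum(S)+\bsum(S)$. Pairwise disjoint closed curves span such a subspace, which proves (iii).
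\end{proof}

\end{document}
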